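# A short proof of the convergence of stochastic gradient descent in continuous time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sirignano and Spiliopoulos proved that stochastic gradient descent in continuous time, driven by an ergodic diffusion, satisfies $\nabla\bar g(\theta_t)\to0$ almost surely. We prove this with one telescoping sum and two applications of Itô's formula. The proof uses no Poisson equation, no PDE estimates and no cycles of random times. The only input about the diffusion is a classical mixing bound, which we also prove. The argument removes several hypotheses. In particular, the learning rate need only satisfy $\int\alpha_t\,dt=\infty$ and $\int\alpha_t^2\,dt<\infty$.

## 1. Introduction

### 1.1 The theorem

Let $W$ be an $m$-dimensional $(\mathcal F_t)$-Brownian motion, let $\sigma$ be a constant invertible $m\times m$ matrix, and let

$$dX_t=f^*(X_t)\,dt+\sigma\,dW_t. \tag{1}$$

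To fit a model $f(x,\theta)$, $\theta\in\mathbb R^n$, to the unknown drift $f^*$, the algorithm of [12] runs

$$d\theta_t=\alpha_t\,\nabla_\theta f(X_t,\theta_t)(\sigma\sigma^\top)^{-1}\big(dX_t-f(X_t,\theta_t)\,dt\big).$$

Put

$$g(x,\theta)=\tfrac12\big|\sigma^{-1}\big(f(x,\theta)-f^*(x)\big)\big|^2,\qquad G=\nabla_\theta g,\qquad B=\nabla_\theta f\,(\sigma^\top)^{-1},$$

where $|\cdot|$ is the Euclidean norm on vectors, matrices and tensors. By (1), the algorithm reads

$$d\theta_t=-\alpha_t\,G(X_t,\theta_t)\,dt+\alpha_t\,B(X_t,\theta_t)\,dW_t. \tag{2}$$

Let $\pi$ be the invariant probability measure of $X$, and write $\bar H(\theta)=\int H(x,\theta)\,\pi(dx)$. The objective is $\bar g\ge0$. As in [12], it is understood that all functions are measurable, that $\bar g$ is finite, and that the learning rate $\alpha_t\geq 0$ is deterministic. We assume:

* **(A1)** $\int_0^\infty\alpha_t\,dt=\infty$ and $\int_0^\infty\alpha_t^2\,dt<\infty$.
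* **(A2)** $f^*$ is locally Lipschitz, and $f^*(x)\cdot x\to-\infty$ as $|x|\to\infty$.
* **(A3)** $g(x,\cdot)\in C^3$ for every $x$, and there are $K,q$ such that
$$|\nabla_\theta f(x,\theta)|+\sum_{i=1}^3|\nabla^i_\theta g(x,\theta)|\le K(1+|x|^q)\quad\text{for all }x,\theta.$$

**Theorem.** *Under (A1)–(A3), every solution of (1)–(2) satisfies $|\nabla\bar g(\theta_t)|\to0$ almost surely as $t\to\infty$.*

Conditions 2.1–2.3 of [12] imply (A1)–(A3), so this contains the main result of that paper, its Theorem 2.4.

### 1.2 Previous proofs

The proof in [12] runs through five lemmas and rests on two constructions.

First, the fluctuation $G(X_t,\theta_t)-\nabla\bar g(\theta_t)$ is rewritten using Poisson equations on $\mathbb R^m$ with parameter $\theta$. This requires the regularity theory of Pardoux and Veretennikov [11], including bounds on mixed derivatives in $x$ and $\theta$. The boundary terms require a maximal inequality from [10] and a Borel–Cantelli argument.

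Second, following Bertsekas and Tsitsiklis [2], time is cut into random cycles according to the size of $|\nabla\bar g(\theta_t)|$. Each late cycle is shown to lower $\bar g$ by a fixed amount.

I know of no simpler proof of the theorem in the literature. The same scheme is used for models that grow in $\theta$ under additional stability conditions [13], for partially observed diffusions [15], and for optimization over stationary distributions [17]. Those extensions are not treated here. The 2026 paper [4] still refers to [12] for the proof.

Three methods from discrete time are related, but do not directly give the theorem.

* The ODE method [1] requires the iterates to stay bounded, which is not assumed here.
* For independent samples, Bottou [3] avoids cycles by showing that the squared gradient norm is a quasimartingale. This uses conditionally unbiased gradients, which are not available in (2).
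* For Markov samples, one can avoid the Poisson equation by conditioning on the state one mixing time in the past [6, 7, 14]. This loses a logarithmic factor even under geometric mixing, and the theorem has no such factor to spare. For example, $\alpha_t=(t+2)^{-1/2}/\log(t+2)$ is allowed in [12], but $\int\alpha_t^2\log(t+2)\,dt=\infty$.

### 1.3 What is new

The main point is that **the fluctuations need only be controlled in expectation**. Lemma 2 does this by telescoping over all lags at once. One application of it gives $\mathbb E\int\alpha_t|\nabla\bar g(\theta_t)|^2dt<\infty$. A second shows that $|\nabla\bar g(\theta_t)|^4$ has absolutely integrable drift, and hence converges. This replaces all five lemmas of [12] and the PDE theory behind them.

The proof also shows that the following hypotheses of [12] are unnecessary:

* the conditions $\int|\alpha'_t|\,dt<\infty$ and $\alpha_t^2t^{1/2+2p}\to0$;
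* all smoothness of $\nabla_\theta g$ in $x$, and smoothness of $f^*$ beyond local Lipschitz continuity;
* the third $\theta$-derivative of $g$ (see the remark in Section 3).

The ingredients have precedents. Showing that a power of the gradient norm converges is Bottou's idea [3]. Telescoping over lags is familiar from the theory of mixingales [9], and is an elementary counterpart of the series that solves the Poisson equation in [1]. The mixing bound of Lemma 1 is of a classical kind [10, 16]. We prove it in Section 4, so that the paper relies only on textbook stochastic calculus.

## 2. Averaging in expectation

Let $P_t$ be the transition semigroup of $X$, and let $V(x)=1+|x|^2$. The letter $C$ denotes a finite constant that may change from line to line.

**Lemma 1 (mixing).** *Under (A2), $X$ does not explode and has a unique invariant probability measure $\pi$. All moments of $\pi$ are finite. For each integer $k\ge2$ there is $C$ such that*

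$$|P_th(x)-\pi(h)|\le \frac{C\,V(x)^{k+2}}{(1+t)^2}\qquad\text{for all }t\ge0,\ x\in\mathbb R^m\text{ and }|h|\le V^k. \tag{3}$$

It suffices to prove the theorem when $(X_0,\theta_0)$ is bounded, since we can condition on the $\mathcal F_0$-events $\{|X_0|+|\theta_0|\le N\}$. We assume this from now on. Then (3) with $h=V^k$, together with (A3), gives

$$\sup_{t\ge0}\mathbb E\Big[V(X_t)^k+|G(X_t,\theta_t)|^2+|B(X_t,\theta_t)|^2\Big]<\infty\qquad\text{for every }k. \tag{4}$$

Call a function $H(x,\theta)$ *tame* if, for some $C$ and some integer $k\ge2$,

$$|H(x,\theta)|\le CV(x)^k,\qquad |H(x,\theta)-H(x,\theta')|\le CV(x)^k\,|\theta-\theta'|$$

for all $x,\theta,\theta'$. Sums, products and norms of tame functions are tame. If $H$ is tame, then $\bar H$ is bounded and Lipschitz, hence tame.

**Lemma 2.** *If $H$ is real-valued and tame, then*

$$\int_0^\infty\alpha_t\,\big|\mathbb E H(X_t,\theta_t)-\mathbb E\bar H(\theta_t)\big|\,dt<\infty .$$

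*Proof.* Subtracting $\bar H$, we may assume $\bar H=0$. Define

$$\begin{aligned}
D_s(x)&=H(x,\theta_s)-H(x,\theta_{s-1}), &\Delta_s&=|\theta_s-\theta_{s-1}| &&\text{for }s\ge1,\\
D_s(x)&=H(x,\theta_s), &\Delta_s&=1 &&\text{for }0\le s<1.
\end{aligned}$$

Telescoping gives

$$H(X_t,\theta_t)=\sum_{j=0}^{\lfloor t\rfloor}D_{t-j}(X_t). \tag{5}$$

Put $\beta_s=(\mathbb E\Delta_s^2)^{1/2}$. By (2), (4), Cauchy–Schwarz and the Itô isometry, $\beta_s^2\le C\int_{s-1}^s\alpha_r^2\,dr$ for $s\ge1$. Hence $\beta\in L^2(0,\infty)$.

The random function $D_s$ is $\mathcal F_s$-measurable, and it satisfies $\pi(D_s)=0$ and $|D_s|\le C\Delta_sV^k$. The Markov property at time $s$, followed by (3), Cauchy–Schwarz and (4), gives

$$\big|\mathbb E D_s(X_{s+j})\big|=\big|\mathbb E\,(P_jD_s)(X_s)\big|\le\frac{C\,\mathbb E\big[\Delta_sV(X_s)^{k+2}\big]}{(1+j)^2}\le\frac{C\beta_s}{(1+j)^2}.$$

Use this in (5) with $s=t-j$. By Tonelli's theorem and Cauchy–Schwarz,

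$$\int_0^\infty\alpha_t\,|\mathbb EH(X_t,\theta_t)|\,dt\le\sum_{j\ge0}\frac{C}{(1+j)^2}\int_0^\infty\alpha_{s+j}\,\beta_s\,ds\le C\,\|\alpha\|_{L^2}\|\beta\|_{L^2}<\infty.\qquad\square$$

## 3. Proof of the theorem

By (A3) and the finiteness of the moments of $\pi$, we may differentiate $\bar g$ under the integral sign. Thus $\bar g\in C^3$, its derivatives of orders one to three are bounded, and $\nabla\bar g=\bar G$. In particular,

$$u=|\nabla\bar g|^2$$

is bounded, as are its first and second derivatives. The functions $G$, $\nabla\bar g$ and $u$ are tame.

Let $\phi\in C^2(\mathbb R^n)$ have bounded first and second derivatives. Itô's formula gives

$$\phi(\theta_T)=\phi(\theta_0)-\int_0^T\alpha_t\,\nabla\phi(\theta_t)\cdot G(X_t,\theta_t)\,dt+R_T, \tag{6}$$

where, with the integrands evaluated at $(X_t,\theta_t)$,

$$R_T=\int_0^T\alpha_t\,\nabla\phi^\top B\,dW_t+\frac12\int_0^T\alpha_t^2\operatorname{tr}\big(B^\top\nabla^2\phi\,B\big)\,dt .$$

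By (4) and $\int\alpha_t^2\,dt<\infty$, the first term of $R_T$ is an $L^2$-bounded martingale, and the second has integrable total variation on $[0,\infty)$. So $R_T$ is bounded in $L^1$ and converges almost surely.

**Step 1: take $\phi=\bar g$.** Let $H_1=\nabla\bar g\cdot G$. Since $\bar g\ge0$, taking expectations in (6) gives

$$\sup_{T}\int_0^T\alpha_t\,\mathbb EH_1(X_t,\theta_t)\,dt<\infty.$$

The function $H_1$ is tame and $\bar H_1=u\geq0$. Lemma 2 therefore gives

$$\mathbb E\int_0^\infty\alpha_t\,u(\theta_t)\,dt<\infty. \tag{7}$$

The function $H_2=u\,|G|$ is also tame, and $0\le\bar H_2\le Cu$. So Lemma 2 and (7) give

$$\mathbb E\int_0^\infty\alpha_t\,u(\theta_t)\,|G(X_t,\theta_t)|\,dt<\infty. \tag{8}$$

**Step 2: take $\phi=u^2$.** Then $|\nabla\phi|=2u|\nabla u|\le Cu$. By (8), the integral in (6) converges absolutely as $T\to\infty$, almost surely. Hence $\phi(\theta_T)$ converges almost surely, and so does $u(\theta_T)$.

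By (7), $\int_0^\infty\alpha_tu(\theta_t)\,dt<\infty$ almost surely. Since $\int_0^\infty\alpha_t\,dt=\infty$, the limit of $u(\theta_T)$ must be $0$. $\qquad\blacksquare$

**Remark (two derivatives suffice).** The theorem still holds if (A3) is assumed only with $C^2$ and $i=1,2$. In that case $u$ is bounded and Lipschitz, with some constant $\ell>0$, and Step 1 is unchanged.

Given $\epsilon>0$, let $\phi$ be the convolution of $(u-2\epsilon)^+$ with a smooth probability density supported in the ball of radius $\epsilon/\ell$ about $0$. Then $\phi$ has bounded derivatives, $|\phi-u|\le3\epsilon$, and $\phi$ vanishes on the open set $\{u<\epsilon\}$. Hence $|\nabla\phi|\le(\ell/\epsilon)\,u$, and $\phi(\theta_T)$ converges almost surely as in Step 2. Letting $\epsilon\to0$ along a sequence shows that $u(\theta_T)$ converges almost surely. By (7), the limit is again $0$.

## 4. Proof of the mixing bound

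This section concerns $X$ alone. We use the weighted-norm approach to Harris's theorem of Hairer and Mattingly [8], in a polynomial form (compare [5]). Write $P=P_1$, and let $|\mu|$ denote the variation of a signed measure $\mu$.

**(a) Drift.** Let $\mathcal L$ be the generator of $X$. For each integer $k\ge1$, (A2) gives

$$\mathcal LV^k\le kV^{k-1}\big(2f^*(x)\cdot x+(2k-1)|\sigma|^2\big)\le C-V^{k-1}.$$

By Itô's formula, localization and Fatou's lemma, $X$ does not explode and

$$P_tV^k+\int_0^tP_sV^{k-1}\,ds\le V^k+Ct. \tag{9}$$

For $k\ge2$ and $0\le s\le1$, this implies $PV^{k-1}=P_sP_{1-s}V^{k-1}\le P_sV^{k-1}+C$. Inserting this in (9) with $t=1$, we obtain a constant $c_k>0$ such that

$$P(V^k+V^{k-1})\le V^k+c_k. \tag{10}$$

**(b) Overlap.** We claim that for every $\rho>0$ there is $\varepsilon>0$ such that

$$|\delta_xP-\delta_yP|(\mathbb R^m)\le2-\varepsilon\qquad\text{whenever }|x|,|y|\le\rho. \tag{11}$$

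Let $Y^x_t=x+\sigma W_t$. The Gaussian densities of $Y_1^x$, for $|x|\le\rho$, have a common positive lower bound on the unit ball. So there is $\eta>0$ such that

$$\mathbb P(Y^x_1\in A)+\mathbb P(Y^y_1\in A^c)\ge4\eta\qquad\text{for all Borel }A\text{ and }|x|,|y|\le\rho. \tag{12}$$

Choose $r$ so that $\Omega_0=\{\sup_{t\le1}|\sigma W_t|<r\}$ has probability at least $1-\eta$. Let $b$ be a bounded Lipschitz function equal to $f^*$ on the ball of radius $\rho+r$. Set

$$\xi_t=\sigma^{-1}b(Y_t^x),\qquad Z=\exp\Big(\int_0^1\xi_t\cdot dW_t-\frac12\int_0^1|\xi_t|^2dt\Big).$$

Then $\mathbb EZ^{-1}\le\Lambda:=\exp(\sup|\sigma^{-1}b|^2)$. By Girsanov's theorem, under $Z\,d\mathbb P$ the process $Y^x$ solves (1), with a new Brownian motion, until it leaves that ball. By local uniqueness, $\mathbb E[Z;\,\Omega_0,\,Y_1^x\in A]\le P(x,A)$. Cauchy–Schwarz now gives

$$\mathbb P(Y^x_1\in A)\le\eta+\sqrt{\Lambda P(x,A)}.$$

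Applying this to both terms of (12) yields $P(x,A)+P(y,A^c)\ge\eta^2/\Lambda$ for every $A$. This is (11) with $\varepsilon=2\eta^2/\Lambda$.

**(c) A decreasing norm.** Fix $k\ge2$. Choose $\rho$ so that $V(x)^{k-1}\ge4c_k$ for $|x|>\rho$, and take $\varepsilon$ from (11). Put

$$M=2c_k/\varepsilon,\qquad U=V^k+V^{k-1}+M,\qquad\|\mu\|_k=|\mu|(U).$$

This norm is equivalent to $|\mu|(V^k)$. For $x,y\in\mathbb R^m$, write $\nu=\delta_xP-\delta_yP$ and $S=V(x)^{k-1}+V(y)^{k-1}$. By (10),

$$\|\nu\|_k\le U(x)+U(y)-S+2c_k-M\big(2-|\nu|(\mathbb R^m)\big)\le U(x)+U(y)-\tfrac12S. \tag{13}$$

The second inequality is immediate if $S\ge4c_k$. Otherwise $|x|,|y|\le\rho$, and it follows from (11).

Let $\mu$ be a signed measure of total mass zero with all moments finite. If $\mu\neq0$, it is the integral of $\delta_x-\delta_y$ against $\mu^+(dx)\,\mu^-(dy)/\mu^+(\mathbb R^m)$. Integrating (13) against the same measure gives

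$$\|\mu P\|_k\le\|\mu\|_k-\tfrac12|\mu|(V^{k-1}). \tag{14}$$

**(d) The rate.** By (14), $\|\mu P^j\|_k$ is nonincreasing in $j$. Using this, and then summing (14) with $k+1$ in place of $k$, we get

$$(1+j)\,\|\mu P^j\|_k\le\sum_{i=0}^j\|\mu P^i\|_k\le C\sum_{i=0}^j|\mu P^i|(V^k)\le C\,\|\mu\|_{k+1}.$$

Split $j=\lfloor j/2\rfloor+\lceil j/2\rceil$ and apply this bound twice:

$$\|\mu P^j\|_k\le C(1+j)^{-2}\,\|\mu\|_{k+2}. \tag{15}$$

With $\mu=\delta_0P-\delta_0$, (15) shows that $\delta_0P^j$ is Cauchy in every norm $\|\cdot\|_k$. Its limit $\pi$ is a $P$-invariant probability measure with all moments finite. With $\mu=\delta_x-\pi$, (15) gives (3) at integer times.

By bounded convergence, $\pi$ is then the only $P$-invariant probability measure. Each $\pi P_s$ is also $P$-invariant, so $\pi P_s=\pi$ for all $s\geq0$.

Finally, let $t=j+s$ with $j$ an integer and $0\le s<1$. By (9), $|P_sh|\le CV^k$, and $\pi(P_sh)=\pi(h)$. Applying the integer case to $P_sh$ proves (3). $\qquad\square$

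## References

1. A. Benveniste, M. Métivier, P. Priouret, *Adaptive Algorithms and Stochastic Approximations*, Springer, 1990.
2. D. P. Bertsekas, J. N. Tsitsiklis, Gradient convergence in gradient methods with errors, *SIAM J. Optim.* 10 (2000), 627–642.
3. L. Bottou, Online learning and stochastic approximations, in *On-line Learning in Neural Networks*, Cambridge University Press, 1998.
4. S. Bourguin, S. S. Dhama, K. Spiliopoulos, Quantitative fluctuation analysis for continuous-time stochastic gradient descent via Malliavin calculus, arXiv:2603.07149.
5. J. A. Cañizo, S. Mischler, Harris-type results on geometric and subgeometric convergence to equilibrium for stochastic semigroups, *J. Funct. Anal.* 284 (2023).
6. T. T. Doan, L. M. Nguyen, N. H. Pham, J. Romberg, Finite-time analysis of stochastic gradient descent under Markov randomness, arXiv:2003.10973.
7. J. C. Duchi, A. Agarwal, M. Johansson, M. I. Jordan, Ergodic mirror descent, *SIAM J. Optim.* 22 (2012).
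8. M. Hairer, J. C. Mattingly, Yet another look at Harris' ergodic theorem for Markov chains, in *Seminar on Stochastic Analysis, Random Fields and Applications VI*, Birkhäuser, 2011.
9. D. L. McLeish, A maximal inequality and dependent strong laws, *Ann. Probab.* 3 (1975).
10. E. Pardoux, A. Yu. Veretennikov, On the Poisson equation and diffusion approximation I, *Ann. Probab.* 29 (2001).
11. E. Pardoux, A. Yu. Veretennikov, On Poisson equation and diffusion approximation 2, *Ann. Probab.* 31 (2003).
12. J. Sirignano, K. Spiliopoulos, Stochastic gradient descent in continuous time, *SIAM J. Financial Math.* 8 (2017); arXiv:1611.05545.
13. J. Sirignano, K. Spiliopoulos, Stochastic gradient descent in continuous time: a central limit theorem, *Stochastic Systems* 10 (2020); arXiv:1710.04273.
14. T. Sun, Y. Sun, W. Yin, On Markov chain gradient descent, *NeurIPS* 2018; arXiv:1809.04216.
15. S. C. Surace, J.-P. Pfister, Online maximum likelihood estimation of the parameters of partially observed diffusion processes, *IEEE Trans. Automat. Control* 64 (2019); arXiv:1611.00170.
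16. A. Yu. Veretennikov, On polynomial mixing bounds for stochastic differential equations, *Stochastic Process. Appl.* 70 (1997).
17. Z. Wang, J. Sirignano, Continuous-time stochastic gradient descent for optimizing over the stationary distribution of stochastic differential equations, arXiv:2202.06637.
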